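\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\tM{\widetilde{M}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

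\title[The effectiveness conjecture]{Equivariant Ehrhart theory, lattice width and the effectiveness conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a finite group acts on a lattice polytope, the $h^*$-polynomial lifts to a power series of virtual characters. Stapledon's effectiveness conjecture, recently disproved by Clarke, predicted that these are genuine characters whenever the series is a polynomial. We prove the conjecture for every finite group and every polytope whose lattice width exceeds an explicit function of the dimension $d$. We show that a polynomial series becomes effective after any dilation by a factor that is at least $(4d)^9$ and prime to the order of the group, and that no dilation factor makes the conjecture true in all dimensions. We also settle Stapledon's two conjectures on the equivariant volume, one positively and one negatively.
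\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The nonnegativity of the $h^*$-polynomial is the basic positivity theorem of Ehrhart theory. The main problem of equivariant Ehrhart theory has been to decide when this theorem survives in the presence of a finite symmetry group. There is one evident obstruction: the equivariant invariant is a power series that need not terminate. The purpose of this paper is to show that, for all finite groups, there is no other obstruction unless the polytope is flat.

We begin with the setup of \cite{Sta11,Sta23}. Throughout, $G$ is a finite group, $\rho \colon G \to \Aff(M)$ is an action by affine transformations on a lattice $M$ of rank $d \ge 2$, and $P \subset M_\R$ is an invariant lattice polytope of dimension $d$. The group acts linearly on $\tM = M \oplus \Z$ and on $V = \tM_\C$. Write $L(P,\rho;m)$ for the permutation character of $G$ on $P \cap \frac1m M$, with $L(P,\rho;0) = 1$. The \emph{equivariant $h^*$-series} is
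\[
h^*(P,\rho;t) = \det(I - Vt) \sum_{m \ge 0} L(P,\rho;m)\, t^m .
\]
Its coefficients are virtual characters, and it is called \emph{effective} if each of them is the character of a representation. Dilating $P$ by a positive integer $N$ amounts to replacing $\rho$ by the induced action $\rho_N$ on $\frac1N M$. Let $S_P$ be the graded semigroup algebra of the cone over $P \times \{1\}$. A linear system of parameters (l.s.o.p.) of $S_P$ has \emph{type $V$} if it spans a subrepresentation isomorphic to $V$.

\begin{theorem}[{Stapledon \cite[Theorem~1.4]{Sta23}}]\label{t:old}
Each of the following conditions implies the next.
\begin{enumerate}
\item $P$ has an invariant regular lattice triangulation.
\item\label{i:nondeg} Some invariant Laurent polynomial is nondegenerate with respect to $P$.
\item\label{i:lsop} $S_P$ has a l.s.o.p.\ of type $V$.
\item $h^*(P,\rho;t)$ is effective.
\item $h^*(P,\rho;t)$ is a polynomial.
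\end{enumerate}
\end{theorem}

\begin{conjecture}[{The effectiveness conjecture \cite[Conjecture~12.1]{Sta11}, \cite[Conjecture~1.2]{Sta23}}]\label{c:eff}
If $h^*(P,\rho;t)$ is a polynomial, then it is effective.
\end{conjecture}

The conjecture is known for polygons and simplices \cite{Sta11}, for polytopes with an invariant lattice triangulation \cite{Sta23}, and for the symmetric group acting on permutahedra and hypersimplices \cite{ASV20,EKS23,CK24}. Clarke \cite{Cla26} proved further cases for groups of order two, and found counterexamples with $|G| = 2$ and $d = 6$. We are not aware of an earlier result that deduces effectiveness from polynomiality for arbitrary actions $\rho$ in a dimension greater than two, other than by establishing one of the stronger conditions above or an invariant triangulation.

The \emph{lattice width} $w(P)$ is the minimal length of the interval $\ell(P)$, taken over all nonzero $\ell \in \Hom(M,\Z)$. Our main result says that every counterexample is flat.

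\begin{theorem}\label{t:width}
Let $G$ be any finite group, and suppose that $w(P) \ge 100\, d^{13} 4^d$. Then $h^*(P,\rho;t)$ is effective if and only if it is a polynomial.
\end{theorem}

The proof also locates the multiplicities. Let $A(d,i)$ denote the Eulerian numbers. If $P$ is this wide, the action is faithful and the series is a polynomial, then for $1 \le i \le d$ every irreducible character $\chi$ occurs in the coefficient of $t^i$ with multiplicity
\begin{equation}\label{e:mult}
(1 + \epsilon)\, \frac{\chi(\id)}{|G|}\, \vol(P)\, A(d,i) \quad \text{for some } |\epsilon| \le \tfrac12 .
\end{equation}
In particular the trivial character occurs, as predicted by \cite[Conjecture~12.4]{Sta11}. That conjecture is also false in general \cite{Sta23}.

\begin{corollary}\label{c:irred}
In each dimension, up to unimodular equivalence, only finitely many lattice polytopes violate Conjecture~\ref{c:eff} for some action whose linear part is irreducible over $\Q$.
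\end{corollary}

For dilates, the exponential bound can be replaced by a polynomial one.

\begin{theorem}\label{t:dilate}
Let $G$ be any finite group and let $N \ge (4d)^9$. Assume one of the following.
\begin{enumerate}
\item\label{i:poly} $h^*(P,\rho;t)$ is a polynomial.
\item\label{i:exp} The exponent of $G$ divides $N$.
\item\label{i:gcd} $N \ge (4d)^9 \gcd(N,\ord(g))$ for all $g \in G$.
\end{enumerate}
Then $h^*(P,\rho_N;t)$ is effective if and only if it is a polynomial. In case \eqref{i:exp} it is always effective.
\end{theorem}

The orders of torsion elements of $\GL_d(\Z)$ are at most $\exp((1+o(1))\sqrt{d\log d})$ \cite{LN98}, so \eqref{i:gcd} covers all $N$ beyond a bound of that form. We also obtain an exact characterization of polynomiality by effectiveness, valid for all $P$ and $G$.

\begin{corollary}\label{c:coprime}
Fix any integer $N \ge (4d)^9$ prime to $|G|$. Then $h^*(P,\rho;t)$ is a polynomial if and only if $h^*(P,\rho_N;t)$ is effective.
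\end{corollary}

The bounds in Theorem~\ref{t:width} and Theorem~\ref{t:dilate}\eqref{i:poly} must grow with the dimension.

\begin{theorem}\label{t:lower}
For every $N \ge 1$ there is an example of dimension $d = (N+3)^2 - 3$ in which $h^*(P,\rho_k;t)$ is a polynomial for all $k \ge 1$, but $h^*(P,\rho_N;t)$ is not effective.
\end{theorem}

We comment on the method. For a fixed polytope with a faithful action, the leading term of $L(P,\rho;m)$ is a multiple of the regular character \cite[Section~5]{Sta11}, and the $h^*$-polynomials of large dilates approach a multiple of the Eulerian polynomial \cite{BW09,BS10}. The use of large width in place of large dilation follows \cite{AHN23}. What we need is a version of these asymptotics that is uniform in both $P$ and $G$, although $|G|$ can be as large as $2^d d!$. We show that $G$ has at most $d^{8r}$ elements whose fixed space has codimension $r$, and that the contribution of such an element decays exponentially in $r$. For dilates, polynomiality supplies a linear recurrence of order $r$, which removes the remaining factor $4^d$.

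We next turn to the \emph{equivariant volume} $h^*(P,\rho;1)$. This class function is defined even when the series is not a polynomial. Stapledon conjectured that its values are always nonnegative integers \cite[Conjecture~12.3]{Sta11}, and that it is a permutation character whenever $h^*(P,\rho;t)$ is effective \cite[Conjecture~12.2]{Sta11}. See \cite{ASV20,CK24} for permutahedra and hypersimplices.

\begin{theorem}\label{t:volume}
The first conjecture is true and the second is false. More precisely:
\begin{enumerate}
\item\label{i:int} All values of $h^*(P,\rho;1)$ are positive integers.
\item\label{i:perm} If $S_P$ has a l.s.o.p.\ of type $V$, then $h^*(P,\rho;1)$ is a permutation character.
\item\label{i:notperm} There is an example in which $h^*(P,\rho;t)$ is effective but $h^*(P,\rho;1)$ is not a permutation character.
\end{enumerate}
\end{theorem}

The closest result to \eqref{i:perm} is the theorem of Gui, Qin, Shen and Xiong \cite{GQSX26} that the cohomology of a smooth projective toric variety is a permutation representation of the symmetry group of its fan. Our argument adapts the invariant Morse approximations of \cite{Rob85}.

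Finally, Theorem~\ref{t:criteria} gives exact criteria for conditions \eqref{i:nondeg} and \eqref{i:lsop} of Theorem~\ref{t:old} after dilation by any $N \ge 2|G| + d$. It shows that the effectiveness obtained above cannot in general be explained by a l.s.o.p. Proposition~\ref{p:triang} answers the first half of \cite[Question~3.10]{Sta23} in the negative.

Two things are left open. We do not determine the optimal bounds, since Theorem~\ref{t:lower} only forces growth of order $\sqrt d$. Also, the second half of \cite[Question~3.10]{Sta23} asks for effectiveness whenever the exponent of $G$ divides $N$. Theorem~\ref{t:dilate}\eqref{i:exp} gives this only for $N \ge (4d)^9$, and only for the terms of integer degree in the series considered there.

Section~\ref{s:prelim} collects facts about fixed polytopes and bounds the number of group elements of small rank. Section~\ref{s:eff} proves Theorems~\ref{t:width}, \ref{t:dilate} and \ref{t:lower}. Section~\ref{s:algebra} proves Theorem~\ref{t:volume} and the two remaining results.

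\emph{Notation and Conventions}: We write $\vol$ for the volume for which the lattice has covolume $1$, and $\Vol(Q) = (\dim Q)!\vol(Q)$. We abbreviate $v = \vol(P)$. The interior of $P$ is $P^\circ$. For a polynomial $f = \sum_j c_j x^j$ and $R \ge 0$, we put $\|f\|_R = \sum_j |c_j| R^j$. The coefficient of $t^i$ in a series $F$ is $[t^i]F$.

\section{Equivariant Ehrhart theory}\label{s:prelim}

This section contains the background and the counting lemmas that are common to both effectiveness theorems.

\subsection{Fixed polytopes}\label{ss:fixed}

The \emph{rank} of $g \in G$ is the rank $r$ of $1 - g$ on $V$. The fixed polytope $P^g$ then has dimension $s = d - r$. Whenever an element $g$ is under discussion, $r$ and $s$ have this meaning. Let $L_g(m)$ be the Ehrhart quasi-polynomial of $P^g$. Let $\delta_g(t) = \prod (1 - \lambda t)$, where $\lambda$ runs over the $r$ eigenvalues of $g$ other than $1$. Then $\|\delta_g\|_1 \le 2^r$, and
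\begin{equation}\label{e:hg}
h^*(P,\rho_N;t)(g) = (1-t)^{s+1}\delta_g(t) \sum_{m \ge 0} L_g(Nm)\, t^m .
\end{equation}

We use two results from \cite[Proposition~2.18, Lemma~2.22]{Sta23}. First, the equivariant $h^*$-series is multiplicative under the free join $P_1 * P_2$, which has dimension $\dim P_1 + \dim P_2 + 1$. Second, let $L^\circ_g(m)$ count the fixed points of $g$ in $P^\circ \cap \frac1m M$, with $L_g^\circ(0) = 0$. If $h^*(P,\rho;t)$ is a polynomial, then it has the same degree as the ordinary $h^*$-polynomial, which is at most $d$, and
\begin{equation}\label{e:recip}
t^{d+1} h^*(P,\rho;t^{-1})(g) = (1-t)^{s+1}\delta_g(t) \sum_{m \ge 0} L^\circ_g(m)\, t^m .
\end{equation}

Let $\pi$ be the average of the powers of $g$. Then $P^g = \pi(P)$, so $\ord(g)P^g$ is a lattice polytope. Moreover, $P^g \times \{1\}$ is a lattice polytope with respect to the finer lattice $\pi(\tM) \supset \tM^g$. We denote this lattice polytope by $\overline{P}{}^g$, and its Ehrhart polynomial by $\overline{L}_g$. For $\Lambda = M$ or $\Lambda = \tM$, with the linear action, we have
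\begin{equation}\label{e:index}
\delta_g(1) = [\Lambda : \Lambda^g + (1-g)\Lambda] = [\pi(\Lambda) : \Lambda^g] \cdot [\Lambda \cap \ker \pi : (1-g)\Lambda].
\end{equation}
The first equality holds because $\delta_g(1) > 0$ is the determinant of $1 - g$ on $\Lambda/\Lambda^g$. For the second, insert the intermediate lattice $\Lambda^g \oplus (\Lambda \cap \ker\pi)$.

\begin{lemma}\label{l:fixed}
For all $R \ge 0$,
\[
\|L_{\id}(x) - vx^d\|_R \le v\big((R+d)^d - R^d\big) \quad\text{and}\quad \|\overline L_g\|_R \le v(2d)^r (R+d)^s .
\]
In particular, $L_g(m) \le v(2d)^r(m+d)^s$ for all integers $m \ge 0$.
\end{lemma}
\begin{proof}
The Ehrhart polynomial of an $s$-dimensional lattice polytope $Q$ is $\sum_{j=0}^s h_j^*\binom{x+s-j}{s}$, where the $h_j^*$ are nonnegative and sum to $\Vol(Q)$. Hence it is $\vol(Q)$ times a convex combination of products of $s$ factors $x + a$ with $|a| \le s$. This gives the first inequality, and reduces the second to $\vol(\overline{P}{}^g) \le (2d)^r v$.

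Let $P'$ be the projection of $P$ to $(M/M^g)_\R$. The Rogers--Shephard inequality for a section and the complementary projection \cite{RS58} states that $\vol(P^g)\vol(P') \le \binom dr v$. Here $P^g$ is measured with respect to $M^g$. Since $P'$ is a lattice polytope, $\vol(P') \ge 1/r!$, and so $\vol(P^g) \le d^r v$. Passing to $\pi(M)$ multiplies volumes by $[\pi(M):M^g]$, which is at most $2^r$ by \eqref{e:index}.
\end{proof}

\begin{lemma}\label{l:gcd}
Let $b = \gcd(N,\ord(g))$. Then $h^*(P,\rho_N;t)(g)$ is a polynomial if and only if $h^*(P,\rho_b;t)(g)$ is.
\end{lemma}
\begin{proof}
The integers $n = \ord(g)/b$ and $k = N/b$ are coprime. We may write $L_g(bm) = \sum_{\zeta^n = 1} p_\zeta(m)\zeta^m$ with polynomials $p_\zeta$. By Galois conjugation, $\deg p_\zeta$ depends only on the order of $\zeta$. Now $L_g(Nm) = \sum_\zeta p_\zeta(km)\zeta^{km}$, and $\zeta \mapsto \zeta^k$ is a bijection that preserves orders. So the two generating functions have poles of the same order at each point, and \eqref{e:hg} applies.
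\end{proof}

\subsection{Eulerian numbers}

Define $A(j,l)$ by
\[
(1-t)^{j+1}\sum_{m \ge 0} m^j t^m = \sum_l A(j,l)\, t^l .
\]
For $j \ge 1$, the nonzero values $A(j,1),\dots,A(j,j)$ are symmetric and unimodal, and they sum to $j!$. The recurrence $A(j+1,l) = lA(j,l) + (j+2-l)A(j,l-1)$ shows that
\begin{equation}\label{e:monotone}
A(j,l) \le A(d,i) \quad \text{whenever } 1 \le i \le d \text{ and } 0 \le i - l \le d - j.
\end{equation}
It also gives
\begin{equation}\label{e:eulerlower}
A(d,i) \ge i^{d-2i+1}A(2i-1,i) \ge i^{d-2i+1}(2i-2)! \ge (i/2)^{d-1} \quad \text{for } 1 \le i \le \tfrac{d+1}2 .
\end{equation}
The last step is trivial for $i = 1$, and follows from $n! \ge ((n+1)/e)^n$ for $i \ge 2$.

\begin{lemma}\label{l:functional}
Let $r + s = d$. Let $\beta$ and $f$ be polynomials with $\deg\beta \le r$, $\|\beta\|_1 \le 2^r$ and $\deg f \le s$. Then, for $1 \le i \le d$,
\[
\Big| [t^i]\, \beta(t)(1-t)^{s+1}\sum_{m \ge 0} f(Nm)\,t^m \Big| \le 2^d\, \|f\|_{N/2}\, A(d,i).
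\]
\end{lemma}
\begin{proof}
It suffices to take $f = x^j$. The series is then $N^j\beta(t)(1-t)^{s-j}\sum_l A(j,l)t^l$. The polynomial $\beta(t)(1-t)^{s-j}$ has degree at most $d - j$, and its norm $\|\cdot\|_1$ is at most $2^{d-j}$. Now use \eqref{e:monotone}.
\end{proof}

\subsection{Elements of small rank}

The next lemma uses the polynomial method for sets with few distances, as in \cite{DGS77}.

\begin{lemma}\label{l:count}
Suppose that $\rho$ is faithful. The number of elements of $G$ of rank $r \ge 1$ is at most $d^{8r}$. If $4r > d$, it is at most $(5d)^{4r}$.
\end{lemma}
\begin{proof}
Since $G$ is finite, it acts faithfully on $M_\R$ through its linear part. If $g \ne h$ both have rank $r$, then $g^{-1}h$ has between $1$ and $2r$ eigenvalues different from $1$. These are roots of unity and the trace is an integer. Therefore $d - \tr(g^{-1}h) \in \{1,\dots,4r\}$. Consider the polynomial functions
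\[
f_g(X) = \prod_{j=1}^{4r}\big(d - j - \tr(g^{-1}X)\big)
\]
on the space of $d \times d$ matrices. We have $f_g(g) \ne 0$, and $f_g(h) = 0$ for every other $h$ of rank $r$. So the $f_g$ are linearly independent, and there are at most $\binom{d^2+4r}{4r}$ of them.

A monomial of degree at most $4r$ is a product of $r$ monomials of degree at most $4$. Hence $\binom{d^2+4r}{4r} \le \binom{d^2+4}{4}^r \le d^{8r}$. If $4r > d$, the inequality $\binom ab \le (ea/b)^b$ gives the bound $(e(d+1))^{4r} \le (5d)^{4r}$.
\end{proof}

\section{The effectiveness conjecture}\label{s:eff}

We treat wide polytopes in Section~\ref{ss:wide}, dilates in Section~\ref{ss:dilates} and counterexamples in Section~\ref{ss:counter}. In the first two we replace $G$ by its image, so that $\rho$ is faithful. This preserves all hypotheses.

By Theorem~\ref{t:old}, we only need to show that a polynomial series is effective. Such a series has constant term $1$ and degree at most $d$. Let $c$ be one of the other coefficients. An irreducible character $\chi$ has multiplicity $\frac1{|G|}\sum_g c(g)\overline{\chi(g)}$ in $c$, and $|\chi(g)| \le \chi(\id)$. So it is enough to find $\Theta > 0$ with
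\begin{equation}\label{e:goal}
|c(\id) - \Theta| + \sum_{g \ne \id}|c(g)| \le \Theta/2 .
\end{equation}

\subsection{Wide polytopes}\label{ss:wide}

The flatness theorem states that a convex body without lattice points has lattice width at most $d^{5/2}$ \cite[Section~VII.8]{Bar02}. Put $\mu = d^3/w(P)$. Then every translate of $\mu P$ meets $M$. Under the hypothesis of Theorem~\ref{t:width}, which we now assume,
\begin{equation}\label{e:mu}
\mu \le \frac{1}{100\, d^{10} 4^d}.
\end{equation}
The first part of the following lemma is a standard covering argument.

\begin{lemma}\label{l:wide}
\begin{enumerate}
\item For real $x > \mu$,
\[
v(x-\mu)^d \le |xP^\circ \cap M| \le |xP \cap M| \le v(x+\mu)^d .
\]
\item If $Z \subset M_\R$ is an affine subspace of codimension $r$, with $1 \le r \le d$, and $m \ge 1$, then
\[
|mP \cap Z \cap M| \le 8v(3\mu d^2)^r m^{d-r}.
\]
In particular, $1 \le 8v(3\mu d^2)^r$.
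\end{enumerate}
\end{lemma}
\begin{proof}
Since $\mu P + M = M_\R$, there is a measurable fundamental domain $D \subset \mu P$ for $M$. The sets $u + D$ with $u \in xP \cap M$ are disjoint and lie in $(x+\mu)P$. If $y \in (x-\mu)P^\circ$, then $y + D$ contains a lattice point $u$, and $u \in xP^\circ$. So the sets $u - D$ with $u \in xP^\circ \cap M$ cover $(x-\mu)P^\circ$. This proves the first part.

The lattice points of $3\mu P$ do not lie in a hyperplane. Indeed, given a nonzero linear functional, shrink $3\mu P$ by the factor $\frac13$ towards a point where the functional is minimal, and also towards a point where it is maximal. Each of the two copies of $\mu P$ contains a lattice point, and the functional takes different values at these points.

We may therefore choose $r+1$ lattice points of $3\mu P$ that are affinely independent modulo the direction of $Z$. Let $k = \lfloor m/(3\mu d)\rfloor$. The $\binom{k+r}r$ sums of $k$ of these points, with repetition allowed, lie in $3k\mu P$ and are distinct modulo the direction of $Z$. Adding them to the points of $mP \cap Z \cap M$ produces distinct lattice points of $(m + 3k\mu)P$. By the first part,
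\[
\binom{k+r}{r}\,|mP \cap Z \cap M| \le v(m + m/d + \mu)^d \le vm^d(1 + 2/d)^d \le 8vm^d .
\]
Since $\binom{k+r}r \ge ((k+1)/d)^r \ge (m/(3\mu d^2))^r$, the bound follows. For the last statement, take $m = 1$ and let $Z$ pass through a vertex of $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:width}]
Assume that $h^*(P,\rho;t)$ is a polynomial. Let $c$ be the coefficient of $t^i$, and put $\Theta = vA(d,i)$. Suppose first that $1 \le i \le (d+1)/2$, and let $0 \le m \le i$.

If $g$ has rank $r \ge 1$, then Lemma~\ref{l:wide} gives $L_g(m) \le 8v(3\mu d^2)^r i^{d-1}$. For $m = 0$ this is the last statement of the lemma. By Lemma~\ref{l:count} and \eqref{e:mu},
\[
\sum_{g \ne \id} L_g(m) \le 8vi^{d-1}\sum_{r \ge 1}(3\mu d^{10})^r \le 48\mu d^{10} v i^{d-1}.
\]
Lemma~\ref{l:wide} also bounds $|L_{\id}(m) - vm^d|$ by $2d\mu vm^{d-1}$ if $m \ge 1$, and by $24\mu d^2v$ if $m = 0$. Both bounds are at most $\mu d^{10}vi^{d-1}$.

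Insert these estimates in \eqref{e:hg} with $N = 1$. The main terms $vm^d$ contribute exactly $\Theta$ to $c(\id)$. The coefficient of $t^j$ in $(1-t)^{s+1}\delta_g(t)$ has absolute value at most $\binom{d+1}j$. Hence, by \eqref{e:eulerlower} and \eqref{e:mu}, the left side of \eqref{e:goal} is at most
\[
2^{d+1}\cdot 49\mu d^{10} v i^{d-1} \le 49\mu d^{10}4^d\,\Theta \le \Theta/2 .
\]

The same estimates hold with $L_g^\circ$ in place of $L_g$. By \eqref{e:recip} and the symmetry of the Eulerian numbers, \eqref{e:goal} therefore holds for the coefficient of $t^{d+1-i}$ as well. This proves the theorem and \eqref{e:mult}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:irred}]
Let $\ell$ attain the lattice width. By irreducibility, its orbit contains $d$ linearly independent integral functionals. The polytope has width $w(P)$ with respect to each of them, so $v \le w(P)^d$. By Theorem~\ref{t:width}, counterexamples thus have bounded volume. There are finitely many lattice polytopes of given dimension and bounded volume, up to unimodular equivalence \cite{LZ91}.
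\end{proof}

\subsection{Dilates}\label{ss:dilates}

The factor $4^d$ above arose from estimating an alternating sum term by term. Lemma~\ref{l:functional} avoids this loss, but it requires bounds on the coefficients of a polynomial, whereas we only have bounds on its values. The next lemma converts one into the other. Let $T$ be the shift operator $(Tf)(x) = f(x-1)$.

\begin{lemma}\label{l:markov}
Let $g \in G$, and let $p$ be a real polynomial of degree at most $s$. Suppose that $|(\delta_g(T)p)(m)| \le Km^s$ for all integers $m \ge 4d^2$. Then $\|p\|_R \le 8KR^s$ for all $R \ge 16d^4$.
\end{lemma}
\begin{proof}
Put $u = \delta_g(T)p$ and $m_0 = 4d^2$. Let $B$ be the maximum absolute value of the polynomial $\tilde u(x) = x^s u(1/x)$ on $J = [0,1/m_0]$. By Markov's inequality, differentiation multiplies the maximum on $J$ of a polynomial of degree at most $d$ by at most $2d^2m_0$. Each point of $J$ is within $1/m_0^2$ of a point $1/m$ with $m \ge m_0$. So $B \le K + B/2$, that is, $B \le 2K$. Applying Markov's inequality $l$ times bounds the coefficient of $x^l$ in $\tilde u$ by $B(8d^4)^l/l!$. Therefore
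\[
\|u\|_R \le BR^s\exp(8d^4/R) \le 4KR^s .
\]

It remains to show that $\delta_g(T)$ has an inverse of operator norm at most $2$ on complex polynomials of degree at most $d$, with respect to $\|\cdot\|_R$. We have
\[
\delta_g(T) = \delta_g(1)\prod_\lambda\Big(1 + \frac{\lambda}{1-\lambda}(1-T)\Big),
\]
and $\delta_g(1) \ge 1$. The operator $1 - T$ has norm at most $(1+1/R)^d - 1 \le 2d/R$. If $\lambda$ has order $n$, then $\sqrt{n/2} \le \varphi(n) \le d$, and so $|1-\lambda| \ge 4/n \ge 2/d^2$. Each factor of the product thus differs from the identity by an operator of norm at most $d^3/R \le 1/(16d)$. The inverse has norm at most $(1 - \frac1{16d})^{-d} \le 2$.
\end{proof}

\begin{proposition}\label{p:dilate}
Let $N \ge (4d)^9$ and $1 \le i \le d$. Put $c = [t^i]h^*(P,\rho_N;t)$ and $\Theta = vN^dA(d,i)$. Let $g \in G$ have rank $r \ge 1$.
\begin{enumerate}
\item\label{i:p1} $|c(\id) - \Theta| \le 4d^2\Theta/N$.
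\item\label{i:p2} If $4r > d$, then $|c(g)| \le 2\Theta(32d^4/N)^r$.
\item\label{i:p3} Suppose that $4r \le d$, and that either $\ord(g)$ divides $N$ or $h^*(P,\rho;t)(g)$ is a polynomial. Then $|c(g)| \le 17\Theta(8d/N)^r$.
\end{enumerate}
\end{proposition}
\begin{proof}
Lemmas~\ref{l:fixed} and \ref{l:functional} give $|c(\id) - \Theta| \le \Theta((1+2d/N)^d - 1)$, which implies \eqref{i:p1}.

In \eqref{i:p2} we have $d + 1 \le 4r$ and $s \le 3r$. By \eqref{e:hg} and Lemma~\ref{l:fixed},
\[
|c(g)| \le 2^{d+1}v(2d)^r(Nd+d)^s \le 2vN^s(32d^4)^r .
\]
This suffices, since $A(d,i) \ge 1$.

For \eqref{i:p3}, put $K = 2v(4d)^r$. Suppose first that $\ord(g)$ divides $N$. Then $NP^g$ is a lattice polytope, and $h^*(P,\rho_N;t)(g)$ is $\delta_g(t)$ times its ordinary $h^*$-polynomial. Refining the lattice does not decrease any coefficient of an $h^*$-polynomial \cite[Corollary~2.21]{BKN23}. Apply Lemma~\ref{l:functional} with $f = \overline L_g$, and with $\beta$ obtained from $\delta_g$ by taking absolute values of the coefficients. Together with Lemma~\ref{l:fixed}, this gives
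\[
|c(g)| \le 2^d v(2d)^r(N/2+d)^sA(d,i) \le KN^sA(d,i) = 2\Theta(4d/N)^r .
\]

Now suppose that $h^*(P,\rho;t)(g)$ is a polynomial. The generating function of the quasi-polynomial $L_g$ is a rational function of negative degree with denominator $(1-t)^{s+1}\delta_g(t)$. Partial fractions give $L_g(m) = p(m) + q(m)$ for $m \ge 0$. Here $p$ is a polynomial of degree at most $s$, and
\[
\sum_{m \ge 0} q(m)\,t^m = \frac{\nu(t)}{\delta_g(t)} \quad\text{with } \deg\nu < r .
\]
In particular, $\delta_g(T)p$ and $\delta_g(T)L_g$ agree at all integers $m \ge r$. For $m \ge 4d^2$, Lemma~\ref{l:fixed} bounds their common absolute value by $2^rv(2d)^r(m+d)^s \le Km^s$. Lemma~\ref{l:markov} now gives
\begin{equation}\label{e:pbound}
\|p\|_R \le 8KR^s \quad\text{for } R \ge R_0 := 16d^4 .
\end{equation}
By Lemma~\ref{l:functional}, the contribution of $p$ to $c(g)$ has absolute value at most
\[
2^d\cdot 8K(N/2)^sA(d,i) = 16\Theta(8d/N)^r .
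\]

We turn to $q$. For $0 \le m < r$, Lemma~\ref{l:fixed} and \eqref{e:pbound} give $|q(m)| \le 9KR_0^s$. These $r$ values determine $\nu$, and so $\|\nu\|_1 \le 9r2^rKR_0^s$. The coefficient of $t^m$ in $1/\delta_g(t)$ has absolute value at most $(m+1)^{r-1}$. Hence, for $0 \le m \le Nd$,
\[
|q(m)| \le 9r2^rKR_0^s(2Nd)^{r-1} \le \tfrac12 KR_0^s(4Nd)^r .
\]
Since $d \le 4s/3$ and $r \le s/3$, the contribution of $q$ to $c(g)$ has absolute value at most
\[
2^dKR_0^s(4Nd)^r \le K(2^{18}d^{13}N)^{s/3} \le KN^s \le \Theta(8d/N)^r .
\]
Adding the two contributions proves \eqref{i:p3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dilate}]
Assume that $h^*(P,\rho_N;t)$ is a polynomial. In case \eqref{i:exp} this is automatic, because every $NP^g$ is a lattice polytope. Keep the notation of Proposition~\ref{p:dilate}. We claim that
\[
|c(g)| \le 17\Theta\Big(\frac{8d}{(4d)^9}\Big)^r \quad\text{whenever } 1 \le r \le d/4 .
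\]
In cases \eqref{i:poly} and \eqref{i:exp}, this is immediate from the proposition. In case \eqref{i:gcd}, let $b = \gcd(N,\ord(g))$. Then $h^*(P,\rho_b;t)(g)$ is a polynomial by Lemma~\ref{l:gcd}. Apply the proposition to the lattice $\frac1bM$ and the factor $N/b \ge (4d)^9$. This changes neither $c$ nor $\Theta$, and the claim follows.

By the two bounds of Lemma~\ref{l:count}, the left side of \eqref{e:goal}, divided by $\Theta$, is at most
\[
\frac{4d^2}{N} + 17\sum_{r \ge 1}\Big(\frac{8}{4^9}\Big)^r + 2\sum_{r \ge 1}\Big(\frac{20000\,d^8}{N}\Big)^r < \frac12 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:coprime}]
By Lemma~\ref{l:gcd}, $h^*(P,\rho;t)$ is a polynomial if and only if $h^*(P,\rho_N;t)$ is. Apply Theorem~\ref{t:dilate}\eqref{i:poly} and Theorem~\ref{t:old}.
\end{proof}

\subsection{Counterexamples for every dilation factor}\label{ss:counter}

The idea is to start from a polytope whose series has poles, and to cancel them by a join with a polytope on which the group acts trivially. This only rescales the equivariant volume.

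\begin{proof}[Proof of Theorem~\ref{t:lower}]
Let $n = N+2$ and $G = \Sym_n$. Let $B = \Delta \times [0,1]$, where $G$ permutes the $n$ vertices of the unimodular simplex $\Delta$ and acts trivially on the second factor. Suppose that $g$ has $a = a(g)$ cycles, of lengths $\ell_1,\dots,\ell_a$. Then $\dim B^g = a$. As in \cite[Example~2.15]{Sta23}, the Ehrhart series of $B^g$ is
\[
\frac{d}{dt}\, \frac{t}{\prod_j(1-t^{\ell_j})} = \frac{1}{\prod_j(1-t^{\ell_j})}\Big(1 + \sum_j\frac{\ell_jt^{\ell_j}}{1-t^{\ell_j}}\Big).
\]
Multiplying by $(1-t)\prod_j(1-t^{\ell_j})$ and letting $t \to 1$ shows that the equivariant volume of $B$ takes the value $a(g)$ at $g$. At a root of unity of order $m$ with $2 \le m \le n$, the Ehrhart series has a pole of order at most $\lfloor n/m\rfloor + 1$. Its only other pole is $t = 1$.

The simplex with vertices $e_1,\dots,e_{j-1},-\sum_i e_i$ has $h^*$-polynomial $1 + t + \dots + t^{j-1}$. Let $P$ be the free join of $B$ with two copies of this simplex for each $2 \le j \le n$, where $G$ acts trivially on the simplices. Then
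\[
d = n + 2\sum_{j=2}^n j = (N+3)^2 - 3 .
\]
The Ehrhart series of $P^g$ is that of $B^g$ multiplied by
\[
(1-t)^{n-d}\prod_{j=2}^n(1 + t + \dots + t^{j-1})^2 .
\]
This factor vanishes to order $2\lfloor n/m\rfloor$ at roots of unity of order $m \ge 2$. So only the pole at $t = 1$ remains, and $L_g$ is a polynomial of degree $a(g) + d - n$. Consequently $h^*(P,\rho_k;t)$ is a polynomial for every $k$, and
\begin{equation}\label{e:example}
h^*(P,\rho_N;1)(g) = N^{a(g)+d-n}\,h^*(P,\rho;1)(g) = (n!)^2N^{d-n}\,a(g)N^{a(g)} .
\end{equation}

Apply $x\frac{d}{dx}$ to the identity $\sum_g \sgn(g)x^{a(g)} = x(x-1)\cdots(x-n+1)$, and set $x = N = n-2$. The result is
\[
\sum_g\sgn(g)\,a(g)N^{a(g)} = -N\cdot N! < 0 .
\]
The sign character thus has negative multiplicity in the sum of the coefficients of $h^*(P,\rho_N;t)$.
\end{proof}

\section{The equivariant volume and commutative algebra}\label{s:algebra}

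We prove Theorem~\ref{t:volume} in Section~\ref{ss:volume}. In Section~\ref{ss:criteria} we examine the first three conditions of Theorem~\ref{t:old} for dilates.

Both subsections use the Cohen--Macaulay affine toric variety $Y = \Spec S_P$, which has dimension $d+1$. For a face $F$ of $P$, let $\tM_F$ be the set of lattice points in the linear span of $F \times \{1\}$, and put $V_F = \tM_F \otimes \C$. Then $Y$ is the disjoint union of the tori $O_F = \Hom(\tM_F,\C^*)$, and the empty face gives the vertex $0 \in Y$. If a subgroup $H$ preserves $F$, then the fixed subgroup $O_F^H$ has dimension $\dim V_F^H$.

Since $V$ is defined over $\Q$, it is self-dual. A l.s.o.p.\ of type $V$ for $(P,\rho_N)$ is therefore the same as an equivariant morphism $\theta \colon Y \to V$ that is homogeneous of degree $N$ and vanishes only at $0$. Such a morphism is finite.

\subsection{The equivariant volume}\label{ss:volume}

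\begin{proof}[Proof of Theorem~\ref{t:volume}\eqref{i:int}]
Let $\iota = [\pi(\tM):\tM^g]$. In the cone over $P^g \times \{1\}$, the number of points of $\tM^g$ of height at most $m$ is asymptotic to $1/\iota$ times the corresponding number for $\pi(\tM)$. Hence $(1-t)^{s+1}\sum_m L_g(m)t^m$ tends to $\Vol(\overline{P}{}^g)/\iota$ as $t \to 1^-$. By \eqref{e:hg} and \eqref{e:index},
\[
h^*(P,\rho;1)(g) = \Vol(\overline{P}{}^g)\cdot[\tM \cap \ker\pi : (1-g)\tM].
\]
Both factors are positive integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:volume}\eqref{i:perm}]
Let $\theta \colon Y \to V$ correspond to the l.s.o.p. By \cite[Lemma~4.8]{Sta23}, $h^*(P,\rho;1)$ is the character of the coordinate ring of the scheme $\theta^{-1}(0)$. We deform this scheme equivariantly to a reduced one.

Embed $Y$ equivariantly in a linear representation. Let $\cE$ be the vector space of equivariant maps $Y \to V$ given by polynomials of degree at most $2|G|$. Polynomials of this degree can have arbitrary values and first derivatives at $|G|$ points. Averaging over $G$ shows that, at a point $y$ with stabilizer $H$, every $H$-invariant $1$-jet of a map to $V$ comes from an element of $\cE$.

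Stratify $Y$ by the sets $Y_{F,H}$ of points of $O_F$ with stabilizer $H$. If $Y_{F,H}$ is nonempty, its dimension is at most $\dim V_F^H$. For $y \in Y_{F,H}$, the condition $(\theta+\eta)(y) = 0$ on $\eta \in \cE$ defines an affine subspace of codimension $\dim V^H$. There are two cases.

If $F \ne P$, then $\dim V_F^H < \dim V^H$, because the barycenter of $P \times \{1\}$ lies in $V^H$ but not in $V_F$. So $\theta + \eta$ has no zero on $Y_{F,H}$ for general $\eta$.

If $F = P$, then $H$ acts on the torus $O_P$ by group automorphisms that fix $y$. Hence $T_yY \cong V^* \cong V$ as representations of $H$. On the affine subspace above, the derivative of $\theta+\eta$ at $y$ takes every value in $\Hom_H(T_yY,V)$, including an isomorphism. Having a degenerate zero at $y$ is therefore a condition of codimension greater than $\dim V^H$.

It follows that, for general $\eta$, all zeros of $\theta+\eta$ lie in $O_P$ and are reduced.

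Choose a bounded invariant open neighborhood $\Omega$ of $0$ in $Y$. Choose a ball $U \subset \cE$ about $0$ so small that $\theta+\eta$ has no zero on $\partial\Omega$ for $\eta \in U$. The analytic subspace of $\Omega \times U$ defined by $\theta(y) + \eta(y) = 0$ is proper over $U$. Its fibers are compact analytic subsets of an affine space, so they are finite. It is cut out by $d+1$ equations and has codimension $d+1$ in a Cohen--Macaulay space. Hence it is Cohen--Macaulay, and so flat over $U$.

The direct image of its structure sheaf is thus a vector bundle on $U$ with a fiberwise action of $G$, and all fibers have the same character. The fiber over $0$ has character $h^*(P,\rho;1)$. A general fiber is the space of functions on a finite $G$-set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:volume}\eqref{i:notperm}]
Let $P_0$ be the polytope constructed in Section~\ref{ss:counter} for $N = 1$, with its action of $\Sym_3$, and let $h_0(t)$ be its equivariant $h^*$-polynomial. The class function $h_0(1)$ is not a character. We have
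\[
h_0(t)(\id) = (1+2t)(1+t)^2(1+t+t^2)^2 .
\]
So $h_0(t)$ has degree $7$, and each of its eight coefficients is positive at the identity.

Let $G = \Sym_3 \times \langle z\rangle$, where $z$ has order $35$. It acts faithfully on the lattice $\Z^3 \otimes \Z[\zeta_{35}]$ of rank $72$, with $\Sym_3$ permuting the coordinates of $\Z^3$ and $z$ multiplying by $\zeta_{35}$. Fix a full-dimensional invariant lattice polytope $Q$ for this action. Let $k$ be a multiple of $|G|$, and let $h_1(t)$ be the equivariant $h^*$-series of $kQ$. All fixed polytopes of $kQ$ are lattice polytopes, so $h_1(t)$ is a polynomial of degree at most $72$. By \eqref{e:hg}, as $k \to \infty$, its coefficients are $O(k^{71})$ at every $g \ne \id$. At the identity, the coefficient of $t^i$ is $\vol(Q)A(72,i)k^{72} + O(k^{71})$.

Let $P = P_0 * kQ$, with $z$ acting trivially on $P_0$. Then $h^*(P,\rho;t) = h_0(t)h_1(t)$ has constant term $1$ and degree at most $79$. For $1 \le i \le 79$, the coefficient of $t^i$ grows like a positive multiple of $k^{72}$ at the identity, and is $O(k^{71})$ elsewhere. Hence $h^*(P,\rho;t)$ is effective for large $k$.

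Let $g \in \Sym_3$. The eigenvalues of $gz$ on $\Z^3 \otimes \Z[\zeta_{35}]$ have orders divisible by $35$. A cyclotomic polynomial $\Phi_m$ with $35 \mid m$ satisfies $\Phi_m(1) = 1$. So $gz$ fixes only the origin of $kQ$, and $h_1(1)(gz) = \det(1 - gz) = 1$. Therefore $h^*(P,\rho;1)(gz) = h_0(1)(g)$.

Suppose that $h^*(P,\rho;1)$ is the character of a $G$-set $X$. Both $g$ and $z$ are powers of $gz$, so $X^{gz} = (X^z)^g$. Then $h_0(1)$ is the character of the $\Sym_3$-set $X^z$, which is a contradiction.
\end{proof}

\subsection{Systems of parameters and triangulations of dilates}\label{ss:criteria}

For groups of order two, Clarke \cite{Cla26} characterized the existence of a l.s.o.p.\ of type $V$ by a condition on faces, with no dilation needed. After dilation, there is a criterion of the same kind for every group.

\begin{definition}
Let $F$ be a nonempty face of $P$, let $H \subset G$ be a subgroup preserving $F$, and let $\chi \colon H \to \C^*$ be a homomorphism. The triple $(F,H,\chi)$ is \emph{admissible} if some $y \in O_F$ satisfies $h\cdot y = \chi(h)\cdot y$ for all $h \in H$, where $\C^*$ acts through the grading.
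\end{definition}

The set of such $y$ is then a coset of $O_F^H$. For a representation $W$ of $H$, let $W^{H,\chi}$ be the subspace on which $H$ acts by $\chi$.

\begin{theorem}\label{t:criteria}
Let $N \ge 2|G| + d$.
\begin{enumerate}
\item $(P,\rho_N)$ has a l.s.o.p.\ of type $V$ if and only if $\dim V_F^H \le \dim V^{H,\chi^N}$ for all admissible triples.
\item $(P,\rho_N)$ has an invariant nondegenerate polynomial if and only if $\dim V_F^H \le \dim V_F^{H,\chi^N}$ for all admissible triples.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $S = S_P$. For $f = \sum_u \lambda_ux^u \in S_N$, consider the morphism $\partial f = \sum_u\lambda_ux^u u \colon Y \to V$. It maps $O_F$ to $V_F$, and it is equivariant if $f$ is invariant. By Batyrev's criterion \cite[Theorem~4.18]{Sta23}, $f$ is nondegenerate if and only if $\partial f$ vanishes only at $0$.

An equivariant morphism $\theta$ of degree $N$ maps the coset attached to an admissible triple into $V^{H,\chi^N}$. If $\theta = \partial f$, it maps this coset into $V_F^{H,\chi^N}$. Finite morphisms preserve dimension, so both conditions are necessary.

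For the converse, we claim that elements of $S_N$ can have arbitrary $1$-jets at any $|G|$ or fewer points of $\Proj S$. Choose $z \in S_1$ vanishing at none of the points. The ring $S$ is generated in degrees at most $d$ as a module over the subring generated by $S_1$. So the coordinate ring of $\{z \ne 0\}$ is generated by $S_d/z^d$ as a module over $\C[S_1/z]$. By Hermite interpolation, every element of $\C[S_1/z]$ has the same $1$-jets at the given points as a polynomial of degree at most $2|G|$ in $S_1/z$. This proves the claim.

Let $y \in O_F$ with $F$ nonempty. Let $H$ be the stabilizer of its image in $\Proj S$, so that $H$ scales $y$ by a homomorphism $\chi$. Prescribe an arbitrary jet at this image and zero jets at the other points of its orbit, and average over $G$. This shows that the linear maps
\[
(S_N \otimes V)^G \to V^{H,\chi^N},\ \ \theta \mapsto \theta(y), \qquad\qquad S_N^G \to V_F^{H,\chi^N},\ \ f \mapsto \partial f(y)
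\]
are surjective. The points of $\Proj S$ that give the triple $(F,H,\chi)$ form a set of dimension at most $\dim V_F^H - 1$. Under the relevant inequality, vanishing at one of them is a condition of codimension at least $\dim V_F^H$. There are finitely many triples. Hence a general $\theta$, respectively a general $\partial f$, vanishes only at $0$.
\end{proof}

\begin{example}
Let $P$ be any of the polytopes of Section~\ref{ss:counter}. Let $H$ be generated by a transposition, and let $\chi$ be its sign character. Let $F$ be the product of $[0,1]$ with the edge of $\Delta$ that $H$ reverses. The point $y \in O_F$ with value $1$ at the two vertices over one end of this edge, and value $-1$ at the other two, shows that $(F,H,\chi)$ is admissible. Here $\dim V_F^H = 2$ and $\dim V^{H,\chi} = 1$. So for large odd $k$ there is no l.s.o.p.\ of type $V$ for $(P,\rho_k)$. Nevertheless, $h^*(P,\rho_k;t)$ is effective by Theorem~\ref{t:dilate}.
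\end{example}

Invariant triangulations are more restrictive still. By \cite[Theorem~1.5]{Sta23}, there is one with vertices in $\frac1NM$ whenever $|G|$ divides $N$. The first half of \cite[Question~3.10]{Sta23} asks whether the exponent of $G$ can replace $|G|$. In fact the condition cannot be weakened for any group.

\begin{proposition}\label{p:triang}
For every finite group $G$ there is an invariant lattice polytope $P$ that has no invariant triangulation with vertices in $\frac1NM$ unless $|G|$ divides $N$.
\end{proposition}
\begin{proof}
Let $n = |G| \ge 2$, and let $\Delta \subset \R^G$ be the standard simplex. Let $G$ act on $P = \Delta \times \Delta$ by the regular action on the first factor and trivially on the second. Then $\dim P = 2n-2$ and $\dim P^G = n-1$.

In an invariant triangulation, the smallest simplex containing a given point of $P^G$ is invariant. So some invariant simplex has a fixed locus of dimension $n-1$, and its vertices then form $n$ orbits. It has at most $2n-1$ vertices, so one of them is fixed by $G$. The first component of that vertex is $(\frac1n,\dots,\frac1n)$, and hence $n$ divides $N$.
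\end{proof}

\end{document}
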